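\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Short Proof of Quasiperiodic Poincar\'e Persistence\\ at High Degeneracy}
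\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that most tori with a resonance of multiplicity $m_0$ leave at least $2^{m_0}$ lower dimensional invariant tori, if the perturbation becomes nondegenerate at some finite order. The integrable part may be degenerate, and the frequencies, or their ratios on an energy level, are partially preserved. This is the theorem of Qian, Li and Yang, with two hypotheses restated to match the way their proof uses them. Explicit examples show that the theorem is false with either hypothesis as printed.
\end{abstract}

\section{Introduction}

Our subject is the fate of the resonant tori of
\begin{equation}\label{H}
H(\theta,I)=H_0(I)+\eps P(\theta,I,\eps),\qquad P=\sum_{\iota\ge0}\frac{\eps^\iota}{\iota!}P_\iota(\theta,I).
\end{equation}
Here $\theta\in\T^d=(\R/2\pi\Z)^d$, the action $I$ lies in a compact region $G\subset\R^d$, and $H_0$, $P$ are real analytic near $\T^d\times G\times\{0\}$. An unperturbed torus with exactly $m_0$ independent resonances, $0<m_0<d$, is foliated by tori of dimension $m=d-m_0$. A classical conjecture, recorded in \cite{KP}, predicts that at least $m_0+1$ of these survive, and generically $2^{m_0}$.

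The case $m=1$ goes back to Poincar\'e. For $m>1$ and a nondegenerate first average of $P$, Treshch\"ev \cite{Tre} found the hyperbolic tori, and the other types were obtained in \cite{CW,CKLY,LY,LY2}. Qian, Li and Yang \cite{QLY} extended the count $2^{m_0}$ to perturbations which become nondegenerate only at a higher order, allowing also a degenerate $H_0$ and a prescribed energy. Recently Tong, Qin and Li \cite{TQL} proved the bound $m_0+1$ for every analytic perturbation, and the bound $2^{m_0}$ when the critical points of the first average have corank at most one. They prescribe the whole frequency vector, and their theorems do not contain that of \cite{QLY}.

We give a short proof of the theorem of \cite{QLY}. All its conclusions are kept, but two of its hypotheses must first be corrected.

We begin with notation. After a unimodular change of variables we have $\theta=(x,u)\in\T^m\times\T^{m_0}$ and $I=(y,v)$, and the resonant surface is
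\[
\Lambda=\{I\in G:\partial_vH_0(I)=0\}.
\]
Put $\omega_*=\partial_yH_0$, $\bar\omega=(\omega_*,0)\in\R^d$ and $A=\partial_I^2H_0$. Square brackets denote the mean over $\T^m$. We treat two cases together:
\[
\text{\bf i)}\ \ \cM=\Lambda,\qquad\qquad\text{\bf ii)}\ \ \cM=\Lambda\cap\{H_0=E_0\}.
\]
The conditions on $H_0$, labelled as in \cite{QLY}, are imposed at every point of $\cM$.
\begin{itemize}
\item[\bf(S2)] The derivatives of $\omega_*$ along $\cM$ of orders $0,\dots,N$ span $\R^m$, for some $N\ge1$.
\item[\bf(S3)] $\rank A=n+m_0$ with $0\le n\le m$, and the last $m_0$ rows of $A$ are independent.
\item[\bf(S4)] In case ii), $\rank\begin{pmatrix}A&\bar\omega\\ \bar\omega^T&0\end{pmatrix}=n+m_0+1$.
\end{itemize}
Bordering $A$ raises its rank by two if $\bar\omega$ is outside its range, and leaves it unchanged if $\bar\omega=A\zeta$ with $\langle\bar\omega,\zeta\rangle=0$. Given (S3), condition (S4) therefore says that
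\begin{equation}\label{zeta}
\bar\omega=A\zeta,\qquad\langle\bar\omega,\zeta\rangle\ne0\qquad\text{for some }\zeta\in\R^d .
\end{equation}
By (S3) the resonant surface is smooth near $\cM$. The vector $\zeta$ is tangent to it and transverse to the energy level. Thus $\cM$ is a compact subset of a manifold of dimension $m$ or $m-1$. Measure and derivatives along $\cM$ refer to this manifold.

In \cite{QLY}, $P$ is called $\kappa$-order nondegenerate if, at the critical points of $[P]$, the Hessian $\partial_u^2[P_\iota]$ is singular for $\iota<\kappa$ and nonsingular for $\iota=\kappa$. The proof there uses instead the nondegeneracy of a normal form \cite[Definition 3.1]{QLY}, which is asserted to follow. It does not follow, because the oscillating parts of $P_0,\dots,P_{\kappa-1}$ also contribute to the normal form and can cancel $[P_\kappa]$. Example \ref{ex1} satisfies the printed hypotheses with $m_0=2$ and has only three tori. We therefore include these contributions, in the following way.

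Fix $\xi\in\cM$. Call a set $J\subset\{1,\dots,m\}$ of $n$ indices \emph{admissible} if the rows of $A(\xi)$ indexed by $J'=J\cup\{m+1,\dots,d\}$ are independent. Such a set exists by (S3). For a torus $K(\varphi)=(\theta(\varphi),I(\varphi))$, $\varphi\in\T^m$, with $\theta(\varphi)-(\varphi,0)$ periodic, define its mean angle, actions and energy by
\[
\bar\theta=[\theta-(\varphi,0)],\qquad a_j=[\langle I,\partial_{\varphi_j}\theta\rangle]\quad(1\le j\le m),\qquad E=[H\circ K].
\]
Write $\partial_\omega=\langle\omega,\partial_\varphi\rangle$. We ask for a constant force $\beta\in\R^d$ which holds a torus at a given position $u\in\T^{m_0}$:
\begin{gather}
\partial_\omega\theta=\partial_IH(K),\qquad\partial_\omega I=-\partial_\theta H(K)+\beta,\label{inv}\\
\bar\theta=(0,u),\qquad\omega_j=t\,\omega_{*j}(\xi)\ \ (j\in J),\qquad a_j=\xi_j\ \ (j\notin J'),\qquad
\begin{cases}t=1&\text{in case i)},\\E=E_0&\text{in case ii)}.\end{cases}\label{norm}
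\end{gather}
For $\eps=0$ a solution is $K=((\varphi,u),\xi)$, $\omega=\omega_*(\xi)$, $t=1$, $\beta=0$. If $\omega_*(\xi)$ is Diophantine, it extends uniquely to a formal power series in $\eps$, the Lindstedt series (Section \ref{lind}). The \emph{effective potential} $W=\sum_{\iota\ge0}\eps^\iota W_\iota(\xi,u)$ is defined by
\begin{equation}\label{W}
\eps W=E-H_0(\xi)-\sum_{j\in J}\omega_{*j}(\xi)\,(a_j-\xi_j).
\end{equation}
Its coefficient $W_\iota$ is $[P_\iota](\xi,u)/\iota!$ plus terms determined by $H_0,P_0,\dots,P_{\iota-1}$. Put $W^\kappa=\sum_{\iota\le\kappa}\eps^\iota W_\iota$, and let $\sigma(\cdot)$ be the least absolute value of an eigenvalue of a symmetric matrix.

\begin{definition}\label{def}
$P$ is \emph{effectively $\kappa$-order nondegenerate} at $\xi$ if $\omega_*(\xi)$ is Diophantine and, for some admissible $J$ and some $c>0$,
\begin{equation}\label{ND}
|\partial_uW^\kappa|+\sigma(\partial_u^2W^\kappa)\ge c\,\eps^\kappa\qquad(u\in\T^{m_0},\ 0<\eps\le c).
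\end{equation}
It is \emph{effectively nondegenerate} if this holds at almost every $\xi\in\cM$, with $\kappa$, $J$, $c$ allowed to depend on $\xi$.
\end{definition}

For instance, \eqref{ND} holds if the first term of a resonant normal form which depends on $u$ has order $\eps^{\kappa+1}$ and is a Morse function of $u$ (Proposition \ref{nf}). This is the situation in which the proof in \cite{QLY} operates. Condition \eqref{ND} also allows the Hessian to have eigenvalues of different orders in $\eps$.

We state the result first for a nondegenerate $H_0$. A torus is \emph{reducible} if an analytic linear change of variables over $\T^m$ gives its variational equation constant coefficients.

\begin{theorem}\label{T1}
Let $\det A\ne0$ on $\cM$, let {\rm(S4)} hold with $n=m$ in case {\rm ii)}, and let $P$ be effectively nondegenerate. Then there are compact sets $\cM_\eps\subset\cM$, with $|\cM\setminus\cM_\eps|\to0$ as $\eps\to0$, such that for each $\xi\in\cM_\eps$ system \eqref{H} has at least $2^{m_0}$ disjoint analytic invariant $m$-tori with the following properties.

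They correspond to the nondegenerate critical points $u$ of a smooth function with Taylor series $W$, and are $o(1)$-close to $\T^m\times\{u\}\times\{\xi\}$. They are reducible, locally Whitney smooth in $\xi$, and symplectically conjugate to the standard torus with a Diophantine frequency $\omega$. Moreover:
\begin{itemize}
\item[\bf i)] in the first case, $\omega=\omega_*(\xi)$;
\item[\bf ii)] in the second case, the tori lie in $\{H=E_0\}$ and $\omega=t\,\omega_*(\xi)$, where $t\to1$ as $\eps\to0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
Let {\rm(S2)--(S4)} hold and let $P$ be effectively nondegenerate. Then the conclusions of Theorem \ref{T1} hold, with the identities for $\omega$ restricted to the $n$ coordinates in $J$.
\end{theorem}

\begin{remark}
Nothing is assumed about the signs or multiplicities of the normal exponents. As in \cite{QLY}, hyperbolic, elliptic and mixed tori are all obtained.
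\end{remark}

\begin{remark}
The second correction concerns (S2). In \cite{QLY} it is written with derivatives in all directions of $\R^d$, but used with derivatives along the parameter surface (condition (A1) there). Example \ref{ex2} shows that the first form is insufficient. In case ii), derivatives along $\Lambda$ may be used if (S3) and (S4) hold near $\cM$ on the resonant surface, since the flow of $\zeta$ then multiplies $\omega_*$ by a scalar.
\end{remark}

The proof in \cite{QLY} has two stages of quasilinear KAM steps, separated by a rescaling, and restores the frequencies at every step. We use one Newton iteration, with two constant coefficient linear equations and no change of the angle variables. The degeneracy plays no part in it. The implicit function theorem then imposes \eqref{norm} once, and Morse theory counts the tori. Only the measure estimate sees the order $\kappa$.

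Most ingredients have a history. Counterterms are due to Moser \cite{Mos}. Using the nondegeneracy of $H_0$ only after the iteration is Herman's method, which Sevryuk \cite{Sev} applied to partial preservation of frequencies; see also \cite{XL}. The iteration is close to that of Jorba and Sim\'o \cite{JS}. For the Lindstedt series see \cite{JLZ}, and for the action \eqref{W} see Percival \cite{Per}. Trujillo \cite{Tru} relates a counterterm to the gradient of a smooth function. Nearest to our setting is \cite{TQL}, which starts from the same pair of equations \eqref{res} and from the formal action, and then proceeds by Puiseux series and complex continuation. For $m=1$, high order normal forms are used in \cite{PSD}. Our measure estimate combines sublevel estimates of R\"ussmann's type \cite{Rus}, Yomdin's way of counting zeros \cite{Yom}, and the removal of steep branches familiar from Bourgain's work \cite{Bou}.

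Section \ref{S2} contains the iteration and the measure estimate. Section \ref{S3} proves the theorems. Section \ref{S4} gives the counterexamples and shows how to check \eqref{ND}.

\section{Abstract quasiperiodic systems}\label{S2}

No Hamiltonian structure is used in this section. The letters $c$, $C$ denote positive constants, and $|k|=|k_1|+\dots+|k_m|$.

\subsection{A general theorem}

Let $p$ range over a compact subset $\cP$ of a product of lines and circles, and let $\omega\in\R^m$ be its first $m$ coordinates. Let $F(\varphi,z,p,\eps)\in\R^q$, $z\in\R^q$, be real analytic near $\T^m\times\{0\}\times\cP\times\{0\}$, and independent of $\varphi$ when $\eps=0$. The unknown $S=(z,B,\mu,\Omega)$ consists of a vector function $z(\varphi)$, a matrix function $B(\varphi)$, a constant vector $\mu$ and a constant matrix $\Omega$. Its \emph{residuals} are
\begin{equation}\label{res}
\cE=F(\varphi,z)-\mu-\partial_\omega z,\qquad\cR=F_z(\varphi,z)B-B\Omega-\partial_\omega B .
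\end{equation}
For $\eps=0$ they vanish at $S_0=(0,\Id,F|_{z=0,\,\eps=0},F_z|_{z=0,\,\eps=0})$. With $(\ad\Omega)Y=\Omega Y-Y\Omega$, put
\[
\chi_k(\omega,\Omega)=\det(\ii\langle k,\omega\rangle-\Omega)\,\det(\ii\langle k,\omega\rangle-\ad\Omega).
\]
This is a monic polynomial of degree $s=q+q^2$ in $\ii\langle k,\omega\rangle$. The nonresonance condition is
\begin{equation}\label{NR}
|\chi_k(\omega,\Omega)|\ge\gamma|k|^{-\tau}\qquad(0\ne k\in\Z^m).
\end{equation}

\begin{theorem}\label{KAM}
Given $\gamma,\tau>0$, there are $\eps_0>0$ and a real family $S(p,\eps)$, defined near $\cP\times[-\eps_0,\eps_0]$, which is $C^\infty$ in $(\varphi,p,\eps)$ and analytic in $\varphi$, with $B$ invertible and $S(p,0)=S_0$. At each point of $\cP\times[-\eps_0,\eps_0]$ where $(\omega,\Omega(p,\eps))$ satisfies \eqref{NR}, the residuals of $S$ vanish together with all their derivatives.
\end{theorem}

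\subsection{KAM step}

We use the submultiplicative norms $\|f\|_\rho=\sum_k|f_k|e^{\rho|k|}$, where $f_k$ are the Fourier coefficients. Expanding $F$ in powers of $z$, we find $\rho_0>0$ and $0<c_0\le1/4$ such that $F$, $F_z$, $F_{zz}$, evaluated on $z(\varphi)$, are uniformly bounded in $\|\cdot\|_\rho$ whenever $\rho\le\rho_0$, $\|z\|_\rho\le2c_0$, and $(p,\eps)$ lies in the complex $c_0$-neighbourhood of $\cP\times\{0\}$. Consider such $\rho$ and $(p,\eps)$, with $\rho\ge\rho_0/2$.

\begin{lemma}\label{step}
Let $L$ be large, depending only on $F,\gamma,\tau$. Suppose that
\[
\|S-S_0\|_\rho\le c_0,\qquad\|\cE\|_\rho,\ \|\cR\|_\rho\le e^{-L},\qquad|\chi_k(\omega,\Omega)|\ge\tfrac14\gamma|k|^{-\tau}\quad(0<|k|\le L^2).
\]
Then there is $S_+$ with $\|S_+-S\|_\rho\le e^{-L/2}$, whose residuals are at most $e^{-3L/2}$ in $\|\cdot\|_{\rho-1/L}$. The construction preserves reality and holomorphic dependence on $(p,\eps)$, and $S_+=S$ if $\cE$ and $\cR$ vanish.
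\end{lemma}

\begin{proof}
Let $\Pi$ be the truncation to $|k|\le L^2$, so that $\|(1-\Pi)f\|_{\rho-1/L}\le e^{-L}\|f\|_\rho$. By Cramer's rule, $\partial_\omega-\Omega$ and $\partial_\omega-\ad\Omega$ are invertible on trigonometric polynomials of degree at most $L^2$ with zero mean, and the inverses have norm at most $L^C$. Define successively
\begin{align*}
\hat\mu&=[B^{-1}]^{-1}[B^{-1}\cE],&w&=(\partial_\omega-\Omega)^{-1}\Pi\big(B^{-1}(\cE-\hat\mu)\big),\\
\cR'&=\cR+\big(F_z(\varphi,z+Bw)-F_z(\varphi,z)\big)B,\\
\hat\Omega&=[B^{-1}\cR'],&Y&=(\partial_\omega-\ad\Omega)^{-1}\Pi\big(B^{-1}\cR'-\hat\Omega\big).
\end{align*}
Here $[B^{-1}]$ is invertible because $\|B^{-1}-\Id\|_\rho\le1/3$. All five quantities have norm at most $L^Ce^{-L}$. Put
\[
S_+=(z+Bw,\ B+BY,\ \mu+\hat\mu,\ \Omega+\hat\Omega).
\]
Substitution in \eqref{res} gives
\begin{align*}
\cE_+&=B(1-\Pi)\big(B^{-1}(\cE-\hat\mu)\big)+\cR w+\big(F(\varphi,z+Bw)-F(\varphi,z)-F_z(\varphi,z)Bw\big),\\
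\cR_+&=B(1-\Pi)\big(B^{-1}\cR'\big)+\cR'Y-BY\hat\Omega .
\end{align*}
Each of these six terms is at most $L^Ce^{-2L}$ in $\|\cdot\|_{\rho-1/L}$.
\end{proof}

\subsection{Iteration and convergence}

\begin{proof}[Proof of Theorem \ref{KAM}]
For a large $L_0$ put $\eps_0=\eta_0=e^{-2L_0}$ and
\[
L_\nu=(3/2)^\nu L_0,\qquad\rho_{\nu+1}=\rho_\nu-1/L_\nu,\qquad\eta_{\nu+1}=\eta_\nu L_\nu^{-2s-2\tau-1}.
\]
Then $\rho_\nu\ge\rho_0/2$ and $\sum e^{-L_\nu/2}\le c_0$. Starting from $\cG_0=\cP\times[-\eps_0,\eps_0]$, we construct decreasing real sets $\cG_\nu$ and holomorphic families $S_\nu$ on their complex $\eta_\nu$-neighbourhoods $\cU_\nu$, with residuals at most $e^{-L_\nu}$ in $\|\cdot\|_{\rho_\nu}$. This holds for $\nu=0$, since the residuals of $S_0$ are $O(\eps)$. Given $S_\nu$, let
\[
\cG_{\nu+1}=\{(p,\eps)\in\cG_\nu:\ |\chi_k(\omega,\Omega_\nu)|\ge\tfrac12\gamma|k|^{-\tau}\ \text{ for }0<|k|\le L_\nu^2\}.
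\]
For these $k$, the function $\chi_k(\omega,\Omega_\nu)$ is bounded by $CL_\nu^{2s}$ on $\cU_\nu$. By Cauchy's estimate it varies by at most $CL_\nu^{-2\tau-1}\le\frac14\gamma|k|^{-\tau}$ within distance $\eta_{\nu+1}$ of a point of $\cG_{\nu+1}$. So Lemma \ref{step} applies on $\cU_{\nu+1}$ and gives $S_{\nu+1}$.

By mollification choose smooth functions $0\le\psi_\nu\le1$ of the real parameters, equal to $1$ near $\cG_{\nu+1}$, supported within $\eta_{\nu+1}/2$ of it, and with $j$th derivatives at most $C_j\eta_{\nu+1}^{-j}$. Set
\[
S=S_0+\sum_{\nu\ge0}\psi_\nu\,(S_{\nu+1}-S_\nu).
\]
The $j$th parameter derivatives of the $\nu$th term are at most $C_j\eta_{\nu+1}^{-j}e^{-L_\nu/2}$ in $\|\cdot\|_{\rho_0/2}$. Since $\log(1/\eta_\nu)=O(\nu^2)$, the series converges with all derivatives. Its terms vanish at $\eps=0$.

On $\cG_\nu$ we have $|\Omega-\Omega_\nu|\le2e^{-L_\nu/2}$, hence $|\chi_k(\omega,\Omega)-\chi_k(\omega,\Omega_\nu)|\le\frac12\gamma|k|^{-\tau}$ for $0<|k|\le L_\nu^2$. By induction, a point of $\cG_0$ satisfying \eqref{NR} lies in every $\cG_\nu$. Near such a point the $\nu$th partial sum equals $S_\nu$. The $j$th parameter derivatives of its residuals at the point are therefore at most $C_j\eta_\nu^{-j}e^{-L_\nu}$, which tends to $0$.
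\end{proof}

\subsection{Measure estimate}

We shall need \eqref{NR} along branches of critical points whose Hessians are as small as a power of $\eps$. Such branches can be very steep. We show that they are steep only over a small set, because they cannot oscillate often.

\begin{lemma}\label{zeros}
Let $\Phi$ range over a bounded set of $C^\infty$ maps from a neighbourhood of a closed cube in $\R^l$ to $\R^l$, and let $0<\eta\le1$.
\begin{itemize}
\item[\rm(a)] There is $c>0$ with the following property. Take any zeros of $\Phi$ in the cube at which $\|(\Phi')^{-1}\|\le1/\eta$, and let $\|\Psi-\Phi\|_{C^1}\le c\eta^2/4$ within distance $c\eta$ of them. Then they continue to distinct zeros of $\Psi$, at which $\|(\Psi')^{-1}\|\le2/\eta$.
\item[\rm(b)] For each $\delta>0$, the cube contains at most $C_\delta\eta^{-\delta}$ zeros of $\Phi$ with $|\det\Phi'|\ge\eta$.
\end{itemize}
\end{lemma}

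\begin{proof}
(a) Let $w_0$ be one of the zeros. For small $c$, the map $w\mapsto w-\Phi'(w_0)^{-1}\Psi(w)$ has derivative at most $1/2$ on the ball $|w-w_0|\le c\eta$, and moves $w_0$ by at most $c\eta/4$. So $\Psi$ has exactly one zero in the ball. It lies within $c\eta/2$ of $w_0$ and satisfies the stated bound. The case $\Psi=\Phi$ shows that the original zeros are more than $c\eta$ apart, so the new ones are distinct.

(b) We may take $\delta<1$ and $\eta$ small. Cover the cube by $O(\eta^{-\delta})$ cubes of side $\eta^{\delta/l}$. On each doubled cube, $\Phi$ is $o(\eta^2)$-close in $C^1$ to its Taylor polynomial $\Psi$ of a fixed degree $T>2l/\delta$. The zeros in question have $\|(\Phi')^{-1}\|\le C/\eta$, so by (a) they give distinct nondegenerate zeros of $\Psi$. By B\'ezout's inequality, $\Psi$ has at most $T^l$ of these.
\end{proof}

Let $\lambda$ range over a closed cube $Q$, and let $f(\lambda,u)\in\R^{m_0}$ be smooth near $Q\times\T^{m_0}$. Put
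\[
\Delta=\det f_u,\qquad Z_\eta=\{(\lambda,u)\in Q\times\T^{m_0}:\ f=0,\ |\Delta|\ge\eta\}.
\]
Where $\Delta\ne0$, the level sets of $f$ are locally graphs over $\lambda$. Differentiation along them is given by the commuting vector fields $D_j=\partial_{\lambda_j}-\langle f_u^{-1}f_{\lambda_j},\partial_u\rangle$.

\begin{lemma}\label{jump}
Let $f$ and a real function $h(\lambda,u)$ range over bounded sets in $C^\infty$. Fix an integer $r\ge1$ and $\delta>0$. For $\eta,\alpha,\alpha'\in(0,1]$, the projection to $Q$ of
\[
\Big\{(\lambda,u)\in Z_\eta:\ |h|\le\alpha,\ \max_{|\ell|\le r}|D^\ell h|\ge\alpha'\Big\}
\]
has measure at most $C(\eta\alpha)^{-\delta}(\alpha/\alpha')^{1/r}$.
\end{lemma}

\begin{proof}
We may assume that $M=(\alpha'/\alpha)^{1/r}>1$. At each point of the set there are $|\ell|<r$ and $j$ such that
\begin{equation}\label{gap}
|D^\ell h|\le\alpha M^{|\ell|},\qquad|D_jD^\ell h|\ge\alpha M^{|\ell|+1}.
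\end{equation}
Indeed, take a derivative of least order $i\ge1$ whose modulus is at least $\alpha M^i$. Fix $\ell$, $j$ and all coordinates of $\lambda$ except $\lambda_j$, and let $X$ be the corresponding subset of $Z_\eta$ defined by \eqref{gap}.

By induction, $D^\ell h=\tilde h/\Delta^{2|\ell|}$, where $\tilde h$ is a polynomial in the derivatives of $f$ and $h$. For $|\varsigma|\le\alpha M^{|\ell|}\le1$, the points of $X$ with $D^\ell h=\varsigma$ are zeros of the map
\[
(\lambda_j,u)\mapsto(\tilde h-\varsigma\Delta^{2|\ell|},\,f).
\]
These maps form a bounded set in $C^\infty$. The Jacobian at such a zero is $\Delta^{2|\ell|+1}D_jD^\ell h$, of modulus at least $\eta^{2r}\alpha$. By Lemma \ref{zeros}(b) there are at most $C(\eta\alpha)^{-\delta}$ such points. The area formula for $\lambda_j\mapsto D^\ell h$, summed over the branches of $\{f=0\}$, gives
\[
\alpha M^{|\ell|+1}\,|\mathrm{pr}_{\lambda_j}X|\le\int\#\big(X\cap\{D^\ell h=\varsigma\}\big)\,d\varsigma\le2\alpha M^{|\ell|}\,C(\eta\alpha)^{-\delta}.
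\]
Now integrate over the other coordinates and sum over $\ell$ and $j$.
\end{proof}

Let $\omega_*:Q\to\R^m$ be smooth, with derivatives of orders $0,\dots,N$ spanning $\R^m$ at every point. For $0<\gamma\le1/2$ put
\begin{equation}\label{Qg}
r=sN,\qquad\tau=(m+2)r,\qquad Q_\gamma=\{\lambda\in Q:\ |\langle k,\omega_*\rangle|^s\ge2\gamma|k|^{-\tau}\text{ for all }k\ne0\}.
\end{equation}

\begin{proposition}\label{meas}
{\rm(a)} $|Q\setminus Q_\gamma|\to0$ as $\gamma\to0$.

{\rm(b)} Let $f$, $\omega$, $\Omega$ be real $C^\infty$ functions of $(\lambda,u,\eps)$ near $Q\times\T^{m_0}\times\{0\}$. Suppose that $\omega=\omega_*(\lambda)$ and $\Omega$ is nilpotent at $\eps=0$. Fix $\gamma$ and $b>0$. Then, for all $\lambda\in Q_\gamma$ outside a set whose measure tends to $0$ with $\eps$, condition \eqref{NR} holds at every point of $Z_{\eps^b}$ above $\lambda$.
\end{proposition}

\begin{proof}
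For a unit vector $\hat k$, the function $\langle\hat k,\omega_*\rangle^s$ vanishes nowhere to order greater than $r$. By compactness, the functions $h_k^0=\langle k/|k|,\omega_*\rangle^s$ satisfy $\max_{|\ell|\le r}|\partial^\ell h_k^0|\ge2c_1$ on $Q$, with $0<c_1<1$ independent of $k$. Lemma \ref{jump}, with $f=(\sin u_i)_i$ and $\eta=1$, gives
\[
|Q\setminus Q_\gamma|\le C\sum_{k\ne0}(\gamma|k|^{-\tau})^{1/r-\delta}.
\]
For small $\delta$ this proves (a).

For (b), put $h_k=\operatorname{Re}\big((\ii|k|)^{-s}\chi_k(\omega,\Omega)\big)$. Let $g_1,\dots,g_{m+s}$ be the components of $\omega-\omega_*$ and the nonleading coefficients of $\chi_k$ as a polynomial in $\ii\langle k,\omega\rangle$. They do not depend on $k$, and they are $O(\eps)$, since $\Omega$ and $\ad\Omega$ are nilpotent at $\eps=0$. The difference $h_k-h_k^0$ is a polynomial in $(g,\omega_*)$ which vanishes for $g=0$, with degree and coefficients bounded uniformly in $k$. Let $\vartheta=1/(2s+2\tau)$.

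\emph{Low modes.} If $|k|\le\eps^{-\vartheta}$, then $|h_k-h_k^0|\le C\eps\le\gamma|k|^{-s-\tau}$. So the $k$th inequality in \eqref{NR} holds everywhere above $Q_\gamma$.

\emph{Steep branches.} Apply Lemma \ref{jump} to each $g_i$, with $\eta=\eps^b$, $\alpha=C\eps$ and $\alpha'=\sqrt\eps$. This removes from $Q$ a set of measure at most $C\eps^{1/(2r)-(b+1)\delta}$, which tends to $0$ if $\delta$ is small. At the points of $Z_{\eps^b}$ above the rest, $|D^\ell g_i|<\sqrt\eps$ for all $|\ell|\le r$. Hence $\max_{|\ell|\le r}|D^\ell h_k|\ge c_1$ there, for every $k$.

\emph{High modes.} Let $|k|>\eps^{-\vartheta}$, so that $\eps^b\ge|k|^{-b/\vartheta}$. Where the $k$th inequality fails, $|h_k|\le|k|^{-\tau}$. By Lemma \ref{jump}, this removes a further set of measure at most
\[
C|k|^{(b/\vartheta+\tau)\delta-\tau/r}\le C|k|^{-m-1},
\]
if $\delta$ is small. The sum over $|k|>\eps^{-\vartheta}$ tends to $0$.
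\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

\subsection{The Lindstedt series}\label{lind}

The rank conditions enter through the following fact.

\begin{lemma}\label{lin}
Let $J$ be admissible at $\xi\in\cM$. Then the square linear system
\[
A\dot I=(\dot\omega,0),\qquad\dot\omega_j=\dot t\,\omega_{*j}\ \ (j\in J),\qquad\dot I_j=0\ \ (j\notin J'),\qquad
\begin{cases}\dot t=0&\text{in case {\rm i)}},\\\langle\bar\omega,\dot I\rangle=0&\text{in case {\rm ii)}},\end{cases}
\]
has only the solution $(\dot I,\dot\omega,\dot t)=0$.
\end{lemma}

\begin{proof}
Let $w$ be supported in $J'$, with $(Aw)_j=0$ for $j\in J'$. Then $Aw=0$, because the rows in $J'$ span the row space. Hence $w=0$, because the columns in $J'$ are independent. In case i) apply this to $w=\dot I$. In case ii) choose $\zeta$ in \eqref{zeta} supported in $J'$, and apply it to $w=\dot I-\dot t\zeta$. The last equation then gives $\dot t=0$.
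\end{proof}

Let $\omega_*(\xi)$ be Diophantine. At order $\eps^\iota$, equations \eqref{inv} read
\[
\partial_{\omega_*}I^{(\iota)}=\beta^{(\iota)}+\cdots,\qquad\partial_{\omega_*}\theta^{(\iota)}=AI^{(\iota)}-(\omega^{(\iota)},0)+\cdots,
\]
where the dots are known from lower orders. Likewise $a_j^{(\iota)}=[I_j^{(\iota)}]+\cdots$ and $E^{(\iota)}=\langle\bar\omega,[I^{(\iota)}]\rangle+\cdots$. The first equation determines $\beta^{(\iota)}$ and $I^{(\iota)}-[I^{(\iota)}]$. By Lemma \ref{lin}, the mean of the second equation and \eqref{norm} determine $[I^{(\iota)}]$, $\omega^{(\iota)}$ and $t^{(\iota)}$. The second equation then determines $\theta^{(\iota)}$, whose mean is zero. So the formal solution exists and is unique among series with smooth coefficients.

\subsection{A smooth effective potential}

Fix a point of $\cM$ and an admissible $J$. Choose a coordinate cube $Q$ about this point, in the manifold containing $\cM$, so small that (S2), the independence of the rows in $J'$ and the conclusion of Lemma \ref{lin} hold on $Q$. Take $q=2d$, define $\tau$ by \eqref{Qg}, and fix $\gamma$.

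Let $p=(\omega,\theta^0,I^0)$ range over a compact neighbourhood of $\{(\omega_*(\xi),\theta^0,\xi):\xi\in Q,\ \theta^0\in\T^d\}$. With $X_H=(\partial_IH,-\partial_\theta H)$, apply Theorem \ref{KAM} to
\[
F=X_H(K)-((\omega,0),0),\qquad K=\big((\varphi,0)+\theta^0,\,I^0\big)+z .
\]
Write $\mu=(\mu_\theta,-\beta)$. If $\mu_\theta=0$, the equation $\cE=0$ is exactly \eqref{inv}. At $\eps=0$,
\[
z=0,\qquad\mu_\theta=\partial_IH_0(I^0)-(\omega,0),\qquad\beta=0,\qquad\Omega=\begin{pmatrix}0&A(I^0)\\0&0\end{pmatrix}.
\]

Now $\mu_\theta=0$ and \eqref{norm} are finitely many smooth equations for $(p,t)$. At $\eps=0$ they are solved by $p=(\omega_*(\xi),(0,u),\xi)$ and $t=1$, and their linearization there is invertible by Lemma \ref{lin}. The implicit function theorem makes $p$ and $t$, and hence $K$, $\beta$ and $\Omega$, smooth functions of $(\xi,u,\eps)$ near $Q\times\T^{m_0}\times\{0\}$. The right side of \eqref{W} is then smooth and vanishes at $\eps=0$. We write it as $\eps\cW(\xi,u,\eps)$, with $\cW$ smooth.

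\begin{lemma}\label{pot}
{\rm(a)} Wherever \eqref{NR} holds, we have $\cE=0$, $\cR=0$ and
\begin{equation}\label{grad}
\beta=(0,\ \eps t\,\partial_u\cW).
\end{equation}
{\rm(b)} For $\xi\in Q_\gamma\cap\cM$, the Taylor series of $\cW$ in $\eps$ is $W$.
\end{lemma}

\begin{proof}
(a) The residuals vanish by Theorem \ref{KAM}, so \eqref{inv} holds. For any periodic variation $\delta K$, integration by parts gives
\[
\delta E=[\langle\beta-\partial_\omega I,\delta\theta\rangle+\langle\partial_\omega\theta,\delta I\rangle]=\langle\beta,\delta\bar\theta\rangle+\langle\omega,\delta a\rangle .
\]
A shift of $\varphi_j$ changes neither $E$ nor $a$, and moves $\bar\theta$ in the $j$th direction. Hence $\beta_j=0$ for $j\le m$. Next take $\delta K=\partial_{u_i}K$. By \eqref{norm} we have $\langle\omega,\delta a\rangle=t\sum_{j\in J}\omega_{*j}\delta a_j$. Also $\delta E=t\,\delta E$, since either $t=1$ or $\delta E=0$. Thus $\beta_{m+i}=\eps t\,\partial_{u_i}\cW$.

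(b) At $\eps=0$ we have $\chi_k=(\ii\langle k,\omega_*(\xi)\rangle)^s$, so \eqref{NR} holds for every $u$. By Theorem \ref{KAM}, equations \eqref{inv} hold to infinite order in $\eps$. The Taylor series of $(K,\omega,t,\beta)$ is therefore the Lindstedt series.
\end{proof}

\subsection{Counting the tori}

\begin{proof}[Proof of Theorem \ref{T2}]
Keep $Q,J,\gamma$ as above, and fix $\kappa$ and $c$. Let $\cN$ be the set of $\xi\in Q_\gamma\cap\cM$ at which \eqref{ND} holds with these data. It is compact by Lemma \ref{pot}(b). By the hypothesis and Proposition \ref{meas}(a), countably many such sets cover almost all of $\cM$. So it suffices to prove the theorem with $\cN$ in place of $\cM$. One then takes finitely many of these sets, lets their number grow slowly as $\eps\to0$, and passes to disjoint compact subsets of nearly the same total measure.

For $\xi\in\cN$, Lemma \ref{pot}(b) gives $\cW-W^\kappa=O(\eps^{\kappa+1})$ in $C^2(\T^{m_0})$, uniformly in $\xi$. Hence, for small $\eps$,
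\[
|\partial_u\cW|+\sigma(\partial_u^2\cW)\ge\tfrac12c\,\eps^\kappa .
\]
Every critical point of $\cW(\xi,\cdot,\eps)$ thus has $|\det\partial_u^2\cW|\ge\eps^b$, where $b=m_0(\kappa+1)$. By the Morse inequalities \cite[\S5]{Mil}, the number of critical points is at least the sum of the Betti numbers of $\T^{m_0}$, which is $2^{m_0}$.

Apply Proposition \ref{meas}(b) with $f=\partial_u\cW$. For $\xi\in\cN$ outside a set of measure $o(1)$, condition \eqref{NR} holds at all these critical points. There $\beta=0$ by \eqref{grad}, so $\partial_\omega K=X_H(K)$. As $K$ is $O(\eps)$-close in $C^1$ to $((\varphi,u),\xi)$, it is an analytic embedding of an invariant torus. The time average of the slow angle along any orbit on this torus is $u$. Distinct critical points therefore give disjoint tori.

It remains to read off their properties. The statements on frequency and energy are \eqref{norm}, with $t=1+O(\eps)$. The equation $\cR=0$ is reducibility. Nondegenerate critical points of $\cW$ move smoothly with $\xi$, which gives Whitney smoothness. Since $\ad\Omega$ is singular, $|\chi_k|\le C|\langle k,\omega\rangle|\,|k|^{s-1}$, so $\omega$ is Diophantine by \eqref{NR}.

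Finally, the form $K^*(dI\wedge d\theta)$ is exact and invariant under a minimal linear flow, hence zero. So $\langle I(\varphi),d\theta(\varphi)\rangle+d\langle v(\varphi),w\rangle$ is a closed form in $(\varphi,w)\in\T^m\times\R^{m_0}$. Translation of the momenta by this form, followed by the cotangent lift of $(\varphi,w)\mapsto\theta(\varphi)+(0,w)$, is symplectic and sends the standard torus to $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\det A\ne0$, then (S3) holds with $n=m$, and $\omega_*$ is a local diffeomorphism from the resonant surface to $\R^m$. This gives (S2) in case i). In case ii), the vector $\zeta$ is transverse to $\cM$ and $d\omega_*(\zeta)=\omega_*$. So $\omega_*$ and its first derivatives along $\cM$ span $\R^m$. In both cases Theorem \ref{T2} applies.
\end{proof}

\begin{remark}
The argument treats each critical point separately. In place of \eqref{ND} it is enough that, for some $\kappa'\ge2\kappa$, the bound $\sigma(\partial_u^2W^{\kappa'})\ge c\eps^\kappa$ hold at the critical points of $W^{\kappa'}$. There are then at least $2^{m_0}$ of these. By Lemma \ref{zeros}(a) they continue to distinct critical points of $\cW$ with $\sigma(\partial_u^2\cW)\ge c\eps^\kappa/2$.
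\end{remark}

\section{Examples}\label{S4}

The first two examples show that both corrections to \cite{QLY} are needed.

\begin{example}\label{ex1}
Let $m=1$, $m_0=2$, $G=\{1\le y\le2,\ |v|\le1\}$, and
\begin{gather*}
H=\tfrac12|I+\eps\,\partial_\theta U(\theta)|^2+\eps^3V(u),\\
U=\cos u_1\cos2x+\cos u_2\sin2x,\qquad V=\sin u_1+\sin u_2-\sin(u_1+u_2).
\end{gather*}
Here $H_0=\frac12|I|^2$ satisfies all the conditions on the integrable part, with $n=m$, and
\[
[P_0]=0,\qquad[P_1]=\tfrac12+\tfrac34(\cos^2u_1+\cos^2u_2),\qquad[P]=\eps[P_1]+\eps^2V .
\]
Since $[P_1]$ is a Morse function, $P$ is $1$-order nondegenerate in the sense of \cite{QLY}. Theorems 1.1 and 1.2 there predict at least four closed orbits of a given frequency, or of a given energy.

The symplectic map $I\mapsto I+\eps\,\partial_\theta U$ shows that the motion is $\ddot x=0$, $\ddot u=-\eps^3\partial_uV$. Consider a closed orbit of frequency $\omega\ge1/2$ homotopic to the unperturbed ones. Then $\dot x=\omega$, and $\dot u$ has zero mean. Wirtinger's inequality over one period gives
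\[
\omega^2\int|\dot u|^2\le\int|\ddot u|^2=\eps^3\int\langle\dot u,\partial_u^2V\,\dot u\rangle\le C\eps^3\int|\dot u|^2 .
\]
For small $\eps$ it follows that $u$ is a constant critical point of $V$. This means $\cos u_1=\cos u_2=\cos(u_1+u_2)$, so $u=(0,0)$ or $u=\pm(2\pi/3,2\pi/3)$. There are thus exactly three such orbits for each frequency, and three for each energy $E_0\in[1/2,2]$. In case i) the effective potential is $W=\eps^2V$: the term $[P_1]$ has been cancelled.
\end{example}

\begin{example}\label{ex2}
Let $m=2$, $m_0=1$ and
\[
H=y_1+\tfrac12(y_2+v)^2+\eps\big(\cos u+\sin(x_2-u)\big).
\]
Condition (S3) holds with $n=0$, and $[P]=\cos u$ is a Morse function. The vectors $\omega_*$ and $\partial_v\omega_*$ span $\R^2$, so (S2) holds if derivatives transverse to $\Lambda$ are allowed. But $x_2-u$ is a first integral and $\dot y_2=-\eps\cos(x_2-u)$. All bounded orbits lie in $\{\cos(x_2-u)=0\}$, so no invariant torus is close to $\T^2\times\{u\}\times\{\xi\}$.
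\end{example}

We finish by showing that \eqref{ND} can be checked on any normal form.

\begin{proposition}\label{nf}
Let $\omega_*(\xi)$ be Diophantine. Let $\Phi=\mathrm{id}+O(\eps)$ be an exact symplectic transformation, possibly a formal series in $\eps$ and $I-\xi$ with smooth coefficients. If $H'=H\circ\Phi$ satisfies \eqref{ND} at $\xi$, so does $H$, with another constant $c$. In particular, \eqref{ND} holds if $Z(\xi,\cdot)$ is a Morse function and
\begin{equation}\label{NF}
H\circ\Phi=h(I,\eps)+\eps^{\kappa+1}Z(I,u)+O(\eps^{\kappa+2}).
\end{equation}
\end{proposition}

\begin{proof}
Primes refer to the Lindstedt series of $H'$. The torus $\Phi\circ K'$ has the same energy as $K'$ and, by exactness, the same actions. After a shift of $\varphi$ its mean angle is $(0,\psi(u))$, where $\psi=\mathrm{id}+O(\eps)$. Together with $(\omega',t',\beta')$ it solves \eqref{inv} and \eqref{norm} at $\psi(u)$, except that \eqref{inv} has an extra term $M(\varphi,u,\eps)w$, with $M$ a matrix series and $w=\eps\beta'$.

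Regard $w$ as an independent formal variable. The recursion of Section \ref{lind} solves the enlarged system uniquely in powers of $(\eps,w)$, and for $w=0$ it gives the Lindstedt series of $H$. Hence $\beta\circ\psi=(\Id+O(\eps))\beta'$. The computation giving \eqref{grad} is valid for formal series, so
\[
(\partial_uW)\circ\psi=(\Id+O(\eps))\,\partial_uW' .
\]
By this identity and its derivative in $u$, the left sides of \eqref{ND} for $H$ at $\psi(u)$ and for $H'$ at $u$ agree up to a bounded factor and an error $O(\eps^{\kappa+1})$.

Under \eqref{NF}, averaging \eqref{inv} gives $\beta'=[\partial_\theta H'(K')]$. Thus $\partial_uW'=\eps^\kappa\partial_uZ(\xi,u)+O(\eps^{\kappa+1})$, which implies \eqref{ND}.
\end{proof}

\begin{example}\label{ex3}
The averages $[P_\iota]$ do suffice if the dependence on $x$ starts late enough. Suppose that $[P_\iota]$ is independent of $u$ for $\iota<\kappa$, that $[P_\kappa](\xi,\cdot)$ is a Morse function, and that $P_\iota$ is independent of $x$ for $\iota<l$, where $2l\ge\kappa$. For Diophantine $\omega_*(\xi)$, the linear equation
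\[
\{H_0+\eps[P],\Gamma\}=-\eps(P-[P])
\]
can be solved order by order in $\eps$ and $I-\xi$, with $[\Gamma]=0$ and $\Gamma=O(\eps^{l+1})$. The time-one map of $\Gamma$ turns $H$ into $H_0+\eps[P]+O(\eps^{2l+2})$. This has the form \eqref{NF} with $Z=[P_\kappa]/\kappa!$, so \eqref{ND} holds. The case $\kappa=0$ is the classical one. The bound $2l\ge\kappa$ is sharp: Example \ref{ex1} with $\eps^{l+1}$ in place of $\eps$ has $\kappa=2l+1$.
\end{example}

\end{document}
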